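\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bF}{\bar F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}

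\begin{document}

\title[From conspiracy to catastrophe]{Clustering of large deviations in heavy-tailed long-memory moving averages: the transition from conspiracy to catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Samorodnitsky described how large deviations cluster in a multivariate long-memory moving average with regularly varying noise, at levels that exceed the ordinary fluctuations by a power of the window length $n$. We treat all large deviation levels. If the tail index $\alpha$ is below $2$, the catastrophe principle always applies. If $\alpha\ge2$ and the limiting covariance is nonsingular, the probability of a large deviation is asymptotic to a Gaussian term plus a one-jump term, with no further condition on the failure set or on the noise. This gives a necessary and sufficient condition for the catastrophe principle. Below the critical level a conspiracy takes over, and clusters have length $o(n)$. For smooth failure sets their limit law is that of an exit time of a fractional Brownian motion with drift. At a corner they can be shorter still, with an exponential limit law.
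\end{abstract}

\maketitle

\section{Introduction}

Rare events in a dependent sequence seldom come alone. If the sum of $n$ consecutive observations is exceptionally large, the sums over neighbouring windows are likely to be exceptional too, and one would like to know how long this lasts. The answer depends on what produced the first event. It may be a \emph{conspiracy}, in which many noise variables shift a little, or a \emph{catastrophe}, in which one of them is huge.

For infinite moving averages the two mechanisms have been studied separately. Chakrabarty and Samorodnitsky \cite{CS1,CS2} considered exponentially light tails. Under long memory they found that the cluster size is governed by a hitting time of a fractional Brownian motion with drift. Wang and Samorodnitsky considered regularly varying tails, with short memory in \cite{WS1} and with long memory in \cite{WS2}. They showed that at high enough levels a single noise vector is responsible for the event, and that the cluster has length of order $n$. In this paper we remove the restriction on the level from \cite{WS2}. We find where the catastrophe principle stops being valid, and what the clusters look like beyond that point.

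That the two mechanisms compete is classical for i.i.d.\ real random variables. The tail of the sum is then a Gaussian term plus a one-jump term; see Nagaev \cite{Nag}, Rozovskii \cite{Roz} for tail index $2$, and Berger, Birkner and Yuan \cite{BBY} for the conditional laws. Peligrad, Sang, Zhong and Wu \cite{PSZW} proved such a formula for the right tail of partial sums of real linear processes with positive weights and tail index above $2$. The one-jump zone for i.i.d.\ vectors is treated in \cite{Bor,HLMS}. These papers do not address clustering in moving averages.

We work with the model of \cite{WS2}. Let
\[
X_k=\sum_{i\in\Z}A_iZ_{k-i},\qquad k\in\Z,
\]
where the $A_i$ are $d\times d$ matrices and the $Z_i$ are i.i.d.\ copies of a centered random vector $Z$ that is regularly varying with index $\alpha>1$. Thus, with $\bF(x)=P(\|Z\|>x)$, the measures $P(Z/x\in\cdot)/\bF(x)$ converge vaguely on $[-\infty,\infty]^d\setminus\{0\}$, as $x\to\infty$, to a measure $\nu$ on $\R^d\setminus\{0\}$ that is homogeneous of degree $-\alpha$. Long memory is expressed by
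\begin{equation}\label{e:coeff}
\lim_{m\to\infty}A_{\pm m}/a_m=B_\pm ,\qquad -1<\beta<-\max(1/\alpha,1/2),
\end{equation}
where $(a_m)$ is positive and regularly varying with exponent $\beta$. For a Borel set $\Gamma$ bounded away from the origin we study the events
\[
E_j=E_j(n,\Gamma)=\{S_j^n\in\lambda_n\Gamma\},\qquad S_j^n=X_j+\dots+X_{j+n-1}.
\]
The results of \cite{WS2} require
\begin{equation}\label{e:old}
\liminf_{n\to\infty}\frac{\log\lambda_n}{\log n}>1+\beta+\max(1/\alpha,1/2).
\end{equation}

Let $h_n=a_0+\dots+a_n$ and $V(x)=E(\|Z\|\wedge x)^2$, and for large $n$ define $c_n$ by $nV(c_n)=c_n^2$. The product $h_nc_n$ is the usual normalization in the stable or Gaussian limit theorem for $S_0^n$. It is regularly varying, with the exponent on the right side of \eqref{e:old}. Throughout the paper our only standing assumption on the level is that it is a large deviation level:
\begin{equation}\label{e:level}
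u_n:=\frac{\lambda_n}{h_nc_n}\longrightarrow\infty .
\end{equation}
Condition \eqref{e:old} asks, in addition, that $u_n\ge n^\eps$ eventually, for some $\eps>0$.

Vector norms are Euclidean and matrix norms are operator norms. We write $\|\phi\|_T=\sup_{|t|\le T}\|\phi(t)\|$, and $\Gamma^\eps$ for the closed $\eps$-neighbourhood of $\Gamma$. The letters $c$ and $C$ stand for positive constants that do not depend on $n$. Potter's bounds and Karamata's theorem are used in the form given in \cite[Sections 1.5, 1.6]{BGT}.

Section \ref{s:main} states the results. Sections \ref{s:jump} and \ref{s:gauss} each prove one proposition, on the large and on the small noise values respectively. These are combined in Section \ref{s:which}, and cluster sizes are studied in Section \ref{s:cluster}. Elementary estimates are collected in Section \ref{s:est}.

\section{Main results}\label{s:main}

Let $b(s)=s_+^{1+\beta}B_+-s_-^{1+\beta}B_-$ and $B_y=b(1-y)-b(-y)$. Inverses of these matrices applied to sets are preimages.

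\begin{assumption}\label{a:set}
The set $\Gamma$ is bounded away from the origin, $\nu(B_y^{-1}\partial\Gamma)=0$ for almost every $y$, and $\mu_\Gamma:=\int_\R\nu(B_y^{-1}\Gamma)\,dy>0$.
\end{assumption}

For invertible $B_y$ this is Assumption 2.1 of \cite{WS2}. For singular $B_y$ it is the form in which that assumption is used there, when neighbourhoods of $\Gamma$ are shrunk to $\Gamma$. Assumption \ref{a:set} is in force from now on.

We have $S_j^n=\sum_iH^{(n)}_{i-j}Z_i$ with $H_i^{(n)}=\sum_{l=-i}^{n-1-i}A_l$. Put
\[
x_n=\lambda_n/h_n=u_nc_n,\qquad p_n=n\bF(x_n),\qquad
\cC_n=\{H_i^{(n)}Z_i\in\lambda_n\Gamma\text{ for some }i\}.
\]
Thus $\cC_n$ is the event that a catastrophe occurs. As in \cite{WS2}, we consider the point processes
\[
N_n^1=\sum_i\epsilon_{(i/n,\,H_i^{(n)}Z_i/\lambda_n)},\qquad N_n^2=\sum_i\epsilon_{(i/n,\,Z_i/x_n)}
\]
on $\R\times([-\infty,\infty]^d\setminus\{0\})$, with the vague topology; here $\epsilon$ denotes a point mass. Let $\bS_n\in C(\R,\R^d)$ be the linear interpolation of the values $\bS_n(j/n)=S_j^n/\lambda_n$. Let $(I,X)$ have the law $\mu_\Gamma^{-1}\one(B_yz\in\Gamma)\,dy\,\nu(dz)$, and put $Y(t)=B_{I-t}X$.

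For $\alpha\ge2$ we also need a Gaussian counterpart of the model. Let $\cQ(x)=E[ZZ^\top;\|Z\|\le x]$. The limit $Q=\lim_{x\to\infty}\cQ(x)/V(x)$ exists by Lemma \ref{l:sums}. Put $Q_n=\Cov(Z)$ if $\alpha>2$ and $Q_n=\cQ(c_n)$ if $\alpha=2$. Define $\bG_n$ in the same way as $\bS_n$, but with i.i.d.\ $N(0,Q_n)$ noise and with $h_nc_n$ in place of $\lambda_n$. By Lemma \ref{l:kernel}, the covariance $\Sigma_n$ of $G_n=\bG_n(0)$ converges to
\[
\Sigma=\int_\R B_yQB_y^\top\,dy .
\]
This matrix is invertible exactly when $B_+QB_+^\top+B_-QB_-^\top$ is, and always when $d=1$. Finally, let $|z|_\Sigma=\inf\{\|\zeta\|:\Sigma^{1/2}\zeta=z\}\in[0,\infty]$ and
\[
g_n=P(G_n\in u_n\Gamma),\qquad \delta_n=n\bF(c_n),\qquad L_n=\log(1/\delta_n).
\]
Since $\alpha\ge2$, Karamata's theorem gives $\delta_n\to0$. Also $L_n=O(\log n)$.

The first theorem extends Theorem 1 of \cite{WS2} and adds a functional limit.

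\begin{theorem}\label{t:cat}
{\rm(i)} We have $P(\cC_n)\sim P(E_0\cap\cC_n)\sim\mu_\Gamma p_n$. Conditionally on $E_0\cap\cC_n$,
\begin{equation}\label{e:catlim}
(N_n^1,N_n^2,\bS_n)\Rightarrow\bigl(\epsilon_{(I,B_IX)},\,\epsilon_{(I,X)},\,Y\bigr).
\end{equation}

{\rm(ii)} Suppose either that $\alpha<2$, or that $\alpha\ge2$ and
\begin{equation}\label{e:above}
\liminf_{n\to\infty}\frac{u_n^2}{2L_n}>\Bigl(\inf_{z\in\bar\Gamma}|z|_\Sigma\Bigr)^{-2}.
\end{equation}
Then $P(\cC_n\mid E_0)\to1$, so \eqref{e:catlim} holds conditionally on $E_0$.
\end{theorem}

Condition \eqref{e:old} implies \eqref{e:above}. The next theorem covers all the remaining levels. We measure a cluster by
\[
J_n^{\Psi,+}=\inf\{j\ge0:S_j^n\notin\lambda_n\Psi\},\qquad J_n^{\Psi,-}=\sup\{j<0:S_j^n\notin\lambda_n\Psi\},
\]
and write $J_n^\pm$ when $\Psi=\Gamma$.

\begin{theorem}\label{t:mix}
Let $\alpha\ge2$ and let $\Sigma$ be invertible. For every sequence $(\lambda_n)$ satisfying \eqref{e:level},
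\begin{equation}\label{e:nagaev}
P(E_0)\sim g_n+\mu_\Gamma p_n .
\end{equation}
If $\liminf g_n/p_n>0$, then, conditionally on $E_0\setminus\cC_n$, both point processes converge to the zero measure and $J_n^\pm/n\to0$ in probability. Consequently, \eqref{e:catlim} holds conditionally on $E_0$ if and only if $g_n=o(p_n)$.
\end{theorem}

\begin{remark}\label{r:crit}
In the setting of Theorem \ref{t:mix} let $q=\essinf_{z\in\Gamma}|z|_\Sigma$, the essential infimum with respect to Lebesgue measure. Assumption \ref{a:set} forces $\Gamma^\circ\ne\emptyset$, so $0<q<\infty$. The form of the Gaussian density and Potter's bounds give
\begin{equation}\label{e:logs}
\log g_n=-(q^2/2+o(1))u_n^2,\qquad \log p_n=-L_n+O(\log u_n).
\end{equation}
The critical level is therefore
\[
\lambda_n^*=q^{-1}h_nc_n\sqrt{2L_n}.
\]
The probability $P(\cC_n\mid E_0)$ tends to $1$ if $\liminf\lambda_n/\lambda_n^*>1$, and to $0$ if $\limsup\lambda_n/\lambda_n^*<1$. For $\alpha>2$ we have $2L_n\sim(\alpha-2)\log n$, in agreement with the one-dimensional threshold in \cite{PSZW}. If $\bF(x)\sim x^{-2}$, then $\lambda_n^*\sim q^{-1}h_n\sqrt{2n\log n\log\log n}$.
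\end{remark}

\begin{remark}
In \eqref{e:nagaev} the set $\Gamma$ may be arbitrarily irregular near the points that determine $g_n$, and the noise may be lattice. This is possible because the slowly decaying coefficients smooth the law of $S_0^n$.

Invertibility of $\Sigma$ cannot be dropped. Let $Z=(Z',Z'')$ have independent coordinates, with $Z'$ bounded below, $\alpha>2$ and $Z''=\pm1$. Take $X_k=(\sum_{i\ge0}a_iZ'_{k-i},\,Z_k''-Z_{k-1}'')$ and $\Gamma=\{z_1>2\}\cup\{z_1<-1,z_2=0\}$. Assumption \ref{a:set} holds. The half-line in $\Gamma$ contributes nothing to $g_n$, but the second coordinate of $S_0^n$ vanishes with probability $1/2$. Applying \eqref{e:nagaev} to the first coordinate, with the sets $(2,\infty)$ and $(-\infty,-1)\cup(2,\infty)$, shows that $P(E_0)/(g_n+p_n)\to\infty$ when $u_n^2=o(L_n)$.
\end{remark}

We can now describe clusters on the scale $n$. Fix $\theta_1,\theta_2>0$. For an open or closed set $\Psi$ let
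\[
\Pi(\Psi)=\frac1{\mu_\Gamma}\int_\R\nu\Bigl(B_y^{-1}\Gamma\cap\bigcap_{-\theta_2\le t\le\theta_1}B_{y-t}^{-1}\Psi\Bigr)dy .
\]

\begin{corollary}\label{c:cluster}
Under the conditions of Theorem \ref{t:cat}{\rm(ii)}, for every Borel set $\Psi$ all limit points of
$P(J_n^{\Psi,+}>n\theta_1,\,J_n^{\Psi,-}<-n\theta_2\mid E_0)$ lie in $[\Pi(\Psi^\circ),\Pi(\bar\Psi)]$. Under the conditions of Theorem \ref{t:mix}, if $\Pi(\Gamma^\circ)=\Pi(\bar\Gamma)$, then
\[
P(J_n^+>n\theta_1,\,J_n^-<-n\theta_2\mid E_0)=\frac{\mu_\Gamma p_n}{g_n+\mu_\Gamma p_n}\,\Pi(\bar\Gamma)+o(1).
\]
\end{corollary}

\begin{remark}
When $\Pi(\Psi^\circ)=\Pi(\bar\Psi)$, the common value is the limit in Theorem 2 of \cite{WS2}. Equality holds, for example, if $r\bar\Psi\subset\Psi^\circ$ for all $r>1$. Indeed, the two intersections then differ in at most one point on each ray from the origin, and $\nu$ is homogeneous. We state the equality as a hypothesis because it concerns the whole path and does not follow from Assumption \ref{a:set} for $\Psi$, as $\Psi=(1,\infty)\setminus\{2\}$ shows.
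\end{remark}

The last theorem gives the true size of a cluster caused by a conspiracy. Let $\kappa=\beta+3/2\in(1/2,1)$, and let $W_\kappa$ be a standard two-sided fractional Brownian motion with Hurst index $\kappa$. Let $\cE$ be an independent standard exponential variable. Put
\[
m_n=\min\{m:\ mh_m^2\ge nh_n^2/(qu_n)^2\},
\]
so that $m_n\sim n(qu_n)^{-1/\kappa}$ if $a_m\sim cm^\beta$. With $\mathrm B$ the beta function, put
\[
\Omega=(1+\beta)\,\mathrm B(1+\beta,2+\beta)\,(B_+QB_-^\top-B_-QB_+^\top).
\]

\begin{theorem}\label{t:consp}
Let $\alpha\ge2$, let $\Sigma$ be invertible, and let $\liminf g_n/p_n>0$. The following limits hold conditionally on $E_0\setminus\cC_n$.

{\rm(i)} Let $f$ be positively homogeneous of degree one and $C^2$ away from the origin. Suppose that, for some $q'>q$, the inclusions $\{f>1\}\subset\Gamma\subset\{f\ge1\}$ hold within $\{|z|_\Sigma<q'\}$. Then $(J_n^+,J_n^-)/m_n\Rightarrow(\tau_+,\tau_-)$, where $\tau_+>0>\tau_-$ are the zeros nearest to the origin of
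\[
\zeta(s)=\cE+\sqrt2\,W_\kappa(s)-|s|^{2\kappa}.
\]

{\rm(ii)} Let $\Gamma=\{z:Dz>\one\}$, where $D$ is a $k\times d$ matrix of rank $k$, $\one=(1,\dots,1)^\top$, and the inequality is coordinatewise. Suppose that $\ell=(D\Sigma D^\top)^{-1}\one$ has positive coordinates and that $v=D\Omega D^\top\ell\ne0$. Then $u_n^2(J_n^+,-J_n^-)/n$ converges weakly to a pair of independent exponential variables with rate $\frac12\sum_j\ell_j|v_j|$.
\end{theorem}

\begin{remark}
Part (i) covers half-spaces, exteriors of ellipsoids and, for $d=1$, finite unions of nondegenerate intervals. The point of $\Gamma$ nearest to the origin need not be unique, and the limit depends on $\beta$ alone. The cluster length is not monotone in the level. For $\alpha>2$ and power coefficients it decreases to order $n(\log n)^{-1/(2\kappa)}$ as $\lambda_n$ approaches $\lambda_n^*$, and then jumps back to order $n$.

Part (ii) shows that smoothness is needed in (i). It applies, for instance, to $\Gamma=(1,\infty)^2$ when $Q$ is a multiple of the identity, $B_+$ is the identity and $B_-$ is a rotation by $\pi/2$.

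The process $\zeta$ goes back to Pickands \cite{Pic}. Up to a change of time scale, $\tau_+$ is the limit found for light tails in \cite{CS2}. The rate in (ii) is the constant that D\c ebicki, Hashorva and Wang \cite{DHW} obtained for extremes of Gaussian processes with an antisymmetric local covariance.

We do not determine the fine scale for other nonsmooth sets. Like \cite{WS2}, we do not treat the endpoints of the range of $\beta$.
\end{remark}

\section{The contribution of a large noise value}\label{s:jump}

Fix $T\ge1$. Fix $\eta>0$ with $\beta-\eta>-1$ and $\beta+\eta<-1/(\alpha\wedge2)$, and put
\[
w(y)=(1+|y|)^{\beta+\eta},\qquad w_i=w(i/n).
\]
Lemma \ref{l:kernel} provides matrix functions $B^{(n)}_y$, converging to $B_y$ locally uniformly, such that with $\phi_i(t)=B^{(n)}_{i/n-t}$ we have
\begin{equation}\label{e:repr}
\bS_n=x_n^{-1}\sum_i\phi_iZ_i,\qquad \phi_i(0)=H_i^{(n)}/h_n,\qquad\|\phi_i\|_T\le Cw_i .
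\end{equation}
Let
\[
\cB_n(\eps)=\{w_i\|Z_i\|>\eps x_n\text{ for some }i\},\qquad s_n=nV(x_n)/x_n^2 .
\]
The function $V(x)/x^2$ is regularly varying with a negative exponent, so \eqref{e:level} gives $p_n\le s_n\to0$. By \eqref{e:s1}, $P(\cB_n(\eps))=O(p_n)$ for every $\eps>0$. We always take $\eps\le1$ so small that $\|\phi_i(0)\|\eps/w_i$ stays below half the distance from $\Gamma$ to the origin. In particular $\cC_n\subset\cB_n(\eps)$.

\begin{proposition}\label{p:jump}
Theorem \ref{t:cat}{\rm(i)} holds, and $P\bigl((E_0\cap\cB_n(\eps))\,\triangle\,\cC_n\bigr)=o(p_n)$.
\end{proposition}

We first consider what happens without a large value.

\begin{lemma}\label{l:nojump}
We have $\|\bS_n\|_T\to0$ in probability. Moreover, for every $K$ and all sufficiently small $\eps$, $P(E_0\setminus\cB_n(\eps))=O(s_n^K)$.
\end{lemma}

\begin{proof}
Outside $\cB_n(\eps)$ we may replace $Z_i$ in \eqref{e:repr} by $\tilde Z_i=Z_i\one(w_i\|Z_i\|\le\eps x_n)$. By Lemma \ref{l:sums},
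\[
x_n^{-1}\sum_iw_i\|E\tilde Z_i\|=O(p_n),\qquad x_n^{-2}\sum_iw_i^2E\|\tilde Z_i\|^2\le Cs_n .
\]
The first claim now follows from Lemma \ref{l:moment}.

For the second we use Bennett's inequality: a sum of independent centered variables, bounded by $r$ and with total variance at most $v$, exceeds $t$ with probability at most $(ev/(rt))^{t/r}$. Apply it to each coordinate of $\pm x_n^{-1}\sum_i\phi_i(0)(\tilde Z_i-E\tilde Z_i)$, with $r=C\eps$, $v=Cs_n$ and $t$ a fixed small multiple of the distance from $\Gamma$ to the origin. We obtain the bound $2d(Cs_n/\eps)^{c/\eps}$, with $c$ independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:jump}]
Define a finite measure $M_n$ on pairs consisting of an index and an outcome by
\[
M_n(\{i\}\times F)=p_n^{-1}P\bigl(F\cap\{w_i\|Z_i\|>\eps x_n\}\bigr).
\]
Under $M_n$, the pair $(i/n,Z_i/x_n)$ converges weakly to the restriction of $dy\,\nu(dz)$ to $\{w(y)\|z\|>\eps\}$. On $\{|y|\le M\}$ this is regular variation, and by \eqref{e:s1} the remaining mass is uniformly small for large $M$.

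The other noise vectors are independent of $Z_i$. Also, $\phi_iZ_i/x_n\to0$ in $P$-probability, uniformly in $i$. Hence, by Lemma \ref{l:nojump}, both
\[
\|\bS_n-\phi_iZ_i/x_n\|_T\quad\text{and}\quad\sup_{l\ne i}w_l\|Z_l\|/x_n
\]
tend to zero in $M_n$-measure. Thus $\bS_n$ and $\phi_i(0)Z_i/x_n$ converge jointly with $(i/n,Z_i/x_n)$, to $B_{y-\cdot}z$ and $B_yz$. Each compact set eventually contains no point of $N_n^1$ or $N_n^2$ other than the $i$th, outside a set of vanishing measure.

The limit measure does not charge $\{B_yz\in\partial\Gamma\}$. So the events $E_0$ and $\{H_i^{(n)}Z_i\in\lambda_n\Gamma\}$ differ by a set of vanishing $M_n$-measure, and both have measure tending to $\mu_\Gamma$. Restricted to either event and normalized, $M_n$ gives the limit \eqref{e:catlim}.

Finally, the set on which some $l\ne i$ also satisfies $w_l\|Z_l\|>\eps x_n$ has $M_n$-measure $O(p_n)$. Up to $O(p_n)$ in total variation, $M_n$ is therefore $p_n^{-1}P(\,\cdot\cap\cB_n(\eps))$, with $i$ the unique index at which the threshold is exceeded. All the claims follow.
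\end{proof}

\section{Gaussian approximation of the small noise values}\label{s:gauss}

In this section $\alpha\ge2$ and $T=1$. We call a sequence of events \emph{negligible} if their probabilities are $O(\delta_n^K)$ for every $K$. Let
\[
\sigma=1/(2\alpha+2),\qquad r_n=c_n\delta_n^\sigma .
\]
Since $\delta_n\ge\bF(c_n)\ge c\,c_n^{-\alpha-1}$, we have $r_n\to\infty$. By Potter's bounds, $n\bF(r_n)\le C\delta_n^{1/2}$.

For each $n$ we construct the noise from the following independent ingredients. The vector $U_i$ has the law of $Z$ given $w_i\|Z\|\le r_n$. The vector $Z_i^*$ has the law of $Z$ given $w_i\|Z\|>r_n$. The random set $\cI\subset\Z$ contains each $i$, independently, with probability $\bF(r_n/w_i)$. We put $Z_i=Z_i^*$ for $i\in\cI$ and $Z_i=U_i$ otherwise. By \eqref{e:s1},
\begin{equation}\label{e:count}
P(|\cI|\ge k)\le(C\delta_n^{1/2})^k .
\end{equation}
With $\bU_n=c_n^{-1}\sum_i\phi_iU_i$ we have
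\begin{equation}\label{e:split}
u_n\bS_n=\bU_n+c_n^{-1}\sum_{i\in\cI}\phi_i(Z_i^*-U_i).
\end{equation}
Fix an integer $K_0>2\alpha+4$, and put $\xi_i=c_n^{-1}\phi_i(0)U_i$.

\begin{proposition}\label{p:gauss}
{\rm(i)} The process $\bG_n$ can be constructed on the same space, with $((U_i),\bG_n)$ independent of $(\cI,(Z_i^*))$, so that for some $c>0$ the events $\{\|\bU_n-\bG_n\|_1>\delta_n^c\}$ are negligible.

{\rm(ii)} Let $\Sigma$ be invertible, and let $\varphi_n$ be the density of $G_n$. For all large $n$ and every $\Lambda\subset\Z$ with $|\Lambda|\le K_0$, the sum $\sum_{i\notin\Lambda}\xi_i$ has a density $\varphi_{n,\Lambda}$. For every fixed $C$, we have $\varphi_{n,\Lambda}(z)/\varphi_n(z)\to1$ uniformly in $\Lambda$ and in $\|z\|^2\le CL_n$.
\end{proposition}

Part (ii) needs no smoothness of the noise; compare the local limit theorem of \cite{FPS}, which assumes Cram\'er's condition in the long-memory case. The proof uses two lemmas.

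\begin{lemma}\label{l:moments}
We have $c_n^{-2}\sum_iw_i^2E\|U_i\|^2\le C$, and
\[
c_n^{-1}\sum_iw_i\|EU_i\|+c_n^{-2}\sum_iw_i^2\|\Cov(U_i)-Q_n\|\le C\delta_n^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $r_{n,i}=r_n/w_i\ge r_n$. Since $\sup_i\bF(r_{n,i})\to0$, the bounds on the second moments and on the means follow from \eqref{e:s2}. With $\alpha'<2$ as in Lemma \ref{l:sums}, we also have
\begin{align*}
\|\Cov(U_i)-\cQ(r_{n,i})\|&\le Cr_{n,i}^2\bF(r_{n,i}),\\
\|\cQ(r_{n,i})-\cQ(r_n)\|&\le r_n^2\bF(r_n)+\int_{r_n}^{r_{n,i}}2t\bF(t)\,dt\le Cr_n^2\bF(r_n)w_i^{\alpha'-2},\\
\|\cQ(r_n)-Q_n\|&\le Cc_n^2\bF(r_n).
\end{align*}
The second line uses Potter's bounds and $\alpha\ge2$. The third uses Karamata's theorem when $\alpha>2$. Multiply by $w_i^2$ and sum over $i$. By Lemma \ref{l:sums}, each of the three sums is $O(c_n^2\,n\bF(r_n))$.
\end{proof}

\begin{lemma}\label{l:fourier}
Let $\Sigma$ be invertible, and let $\xi_i'$ be an independent copy of $\xi_i$. For all large $n$, all $s\in\R^d$ and all $|\Lambda|\le K_0$,
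\[
\sum_{i\notin\Lambda}E\bigl[1-\cos\langle s,\xi_i-\xi_i'\rangle\bigr]\ge c\min(\|s\|,\|s\|^2).
\]
\end{lemma}

\begin{proof}
We use $1-\cos x\ge x^2/4$ for $|x|\le1$. Note that $\|\xi_i\|\le C\delta_n^\sigma$. By Lemma \ref{l:moments}, $\sum_{i\notin\Lambda}\Cov(\xi_i)\to\Sigma$ uniformly in $\Lambda$. This proves the claim for $\|s\|\le c_1\delta_n^{-\sigma}$, if $c_1$ is small enough.

For larger $s$ we use distant indices. For $k\ge n$ let $e_k=a_k+\dots+a_{k+n-1}$. By \eqref{e:coeff}, uniformly in $k\ge n$,
\[
H^{(n)}_{-k}=e_k(B_++o(1)),\qquad H^{(n)}_{k+n-1}=e_k(B_-+o(1)).
\]
Put $t_k=\|s\|\delta_n^\sigma e_k/h_n\asymp\|s\|\delta_n^\sigma a_k/a_n$. Write $\xi_i'=c_n^{-1}\phi_i(0)U_i'$. For $i\in\{-k,k+n-1\}$ we have $|\langle s,\xi_i-\xi_i'\rangle|\le C_1t_k$ on the event $\{\|U_i\|,\|U_i'\|\le r_n\}$.

Now $t_n\ge c$, $t_k\to0$ as $k\to\infty$, and $t_k\asymp t_l$ for $n\le k\le l\le2k$. Let $[k_0,2k_0]$ be the first of the blocks $[2^jn,2^{j+1}n]$, $j\ge0$, on which $t_k\le1/C_1$. Then also $t_k\ge c$ on this block. Since $\beta>-1$,
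\begin{equation}\label{e:k0}
k_0/n\ge c\,a_n/a_{k_0}\ge c\|s\|\delta_n^\sigma .
\end{equation}
Uniformly in $i$,
\[
E\bigl[(U_i-U_i')(U_i-U_i')^\top;\ \|U_i\|,\|U_i'\|\le r_n\bigr]=V(r_n)(2Q+o(1)).
\]
The matrix $B_+QB_+^\top+B_-QB_-^\top$ is positive definite. Hence, for each $k$ in the block, the two indices $-k$ and $k+n-1$ together contribute at least $cV(r_n)/r_n^2$. At most $K_0$ values of $k$ are lost because of $\Lambda$, so the sum is at least $ck_0V(r_n)/r_n^2$. Potter's bounds give $nV(r_n)/r_n^2\ge c\delta_n^{-\sigma}$, and \eqref{e:k0} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gauss}]
(i) We use a theorem of Zaitsev \cite[Theorem 1.1]{Zai}, in the coupling form recorded, with a better power of $N$, in \cite[(1.1)]{BM}. Let $S$ be a finite sum of independent centered vectors in $\R^N$, each of norm at most $\tau$. For every $x>0$, $S$ can be coupled with a centered Gaussian vector $G$ of the same covariance so that
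\[
P(\|S-G\|>x)\le C_2N^{5/2}\exp\bigl(-x/(C_2N^{5/2}\tau)\bigr),
\]
where $C_2$ is an absolute constant.

Let $\bG_n'=c_n^{-1}\sum_i\phi_i\Cov(U_i)^{1/2}\zeta_i$ and $\bG_n=c_n^{-1}\sum_i\phi_iQ_n^{1/2}\zeta_i$, with i.i.d.\ standard normal vectors $\zeta_i$. Take an equally spaced grid in $[-1,1]$ with about $\delta_n^{-\sigma/12}$ points, and apply the theorem to the values of $\bU_n-E\bU_n$ on the grid. Here $N\asymp\delta_n^{-\sigma/12}$ and $\tau=C\sqrt N\delta_n^\sigma$, and we take $x=\delta_n^{\sigma/2}$. The series converge in $L^2$, so it is enough to couple sufficiently long partial sums. The exponent in the bound is at most $-c\delta_n^{-\sigma/4}$. After gluing the couplings, $\bU_n-E\bU_n$ and $\bG_n'$ differ by at most $2x$ on the grid, outside a negligible event.

By Lemmas \ref{l:moments} and \ref{l:moment}, the H\"older norms of both processes have bounded moments of all orders. Outside a negligible event, their oscillations between grid points are therefore at most a positive power of $\delta_n$. Also $\|E\bU_n\|_1\le C\delta_n^{1/2}$.

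Finally, $\|A^{1/2}-B^{1/2}\|^2\le\|A-B\|$ for nonnegative definite matrices. So Lemma \ref{l:moment} applies to $\bG_n'-\bG_n$ with $v\le C\delta_n^{1/2}$, and the events $\{\|\bG_n'-\bG_n\|_1>\delta_n^{1/8}\}$ are negligible. The construction does not involve $\cI$ or $(Z_i^*)$.

(ii) Let $M(\zeta)=\prod_{j\notin\Lambda}Ee^{\zeta^\top\xi_j}$ for $\zeta\in\mathbb C^d$. For $\|\zeta\|=O(\sqrt{L_n})$ expand the logarithm of each factor to second order. The remainders sum to $O(\|\zeta\|^3\delta_n^\sigma)$. By Lemma \ref{l:moments} the total mean is $O(\delta_n^{1/2})$, and the total covariance is $\Sigma_n+O(\delta_n^{2\sigma})$. Thus, uniformly,
\begin{equation}\label{e:mgf}
M(\zeta)=(1+o(1))\exp(\zeta^\top\Sigma_n\zeta/2).
\end{equation}
Given $z$, tilt the law of the sum by $\theta=\Sigma_n^{-1}z$. After subtracting $z$, the tilted law has characteristic function
\[
\psi(s)=e^{-\mathrm i\langle s,z\rangle}M(\theta+\mathrm is)/M(\theta).
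\]
By \eqref{e:mgf}, $\psi(s)\to e^{-s^\top\Sigma s/2}$ for each $s$, uniformly in $z$ and $\Lambda$.

Since $\sup_j|\langle\theta,\xi_j\rangle|\to0$, the tilted law of each $\xi_j$ has density at least $1/2$ with respect to the original law. Therefore
\[
|\psi(s)|^2\le\exp\Bigl(-\frac14\sum_{j\notin\Lambda}E\bigl[1-\cos\langle s,\xi_j-\xi_j'\rangle\bigr]\Bigr).
\]
By Lemma \ref{l:fourier}, $\psi$ is dominated by a fixed integrable function. So the density exists, and Fourier inversion gives
\[
\varphi_{n,\Lambda}(z)=M(\theta)e^{-\langle\theta,z\rangle}(2\pi)^{-d}\int\psi(s)\,ds=(1+o(1))\varphi_n(z).\qedhere
\]
\end{proof}

\section{Which mechanism prevails}\label{s:which}

In this section we prove Theorem \ref{t:cat}(ii) and formula \eqref{e:nagaev}. By Proposition \ref{p:jump}, it remains to evaluate $P(E_0\setminus\cB_n(\eps))$ for one small $\eps$. In both proofs we may pass to subsequences.

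\begin{proof}[Proof of Theorem \ref{t:cat}{\rm(ii)}]
If $\alpha<2$, then $s_n\le Cp_n$ by Karamata's theorem, and Lemma \ref{l:nojump} with $K=2$ suffices. Let $\alpha\ge2$. By Potter's bounds,
\begin{equation}\label{e:pn}
p_n\ge c\delta_nu_n^{-\alpha-1},\qquad s_n\le Cu_n^{-1}.
\end{equation}
If $u_n>1/\delta_n$, then $p_n\ge cs_n^{\alpha+2}$, and Lemma \ref{l:nojump} suffices again.

Suppose that $u_n\le1/\delta_n$. Then $p_n\ge c\delta_n^{\alpha+2}$. So negligible events have probability $o(p_n)$, and by \eqref{e:count},
\begin{equation}\label{e:many}
P(|\cI|>K_0)=o(p_n).
\end{equation}
By \eqref{e:split}, for large $n$,
\begin{equation}\label{e:close}
\|u_n\bS_n(0)-\bU_n(0)\|\le C\eps u_n\quad\text{on }\{|\cI|\le K_0\}\setminus\cB_n(\eps),
\end{equation}
with $C$ independent of $\eps$. Proposition \ref{p:gauss}(i) now gives
\[
P(E_0\setminus\cB_n(\eps))\le P(G_n\in u_n\Gamma^{C\eps})+o(p_n).
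\]
By \eqref{e:above} there are $q_1<q_2<\inf_{\bar\Gamma}|z|_\Sigma$ with $L_n\le q_1^2u_n^2/2$ eventually. The compact set $\{|z|_\Sigma\le q_2\}$ is at a positive distance from $\Gamma^{C\eps}$ if $\eps$ is small. Write $G_n=\Sigma_n^{1/2}\zeta$ with $\zeta$ standard normal, and recall that $\Sigma_n\to\Sigma$. For large $n$,
\[
P(G_n\in u_n\Gamma^{C\eps})\le P(\|\zeta\|>q_2u_n)=e^{-(q_2^2/2+o(1))u_n^2}.
\]
This is $o(p_n)$ by \eqref{e:pn}.
\end{proof}

\begin{proof}[Proof of \eqref{e:nagaev}]
If $u_n^2/L_n\to\infty$, then $g_n=o(p_n)$ by \eqref{e:logs}, and Theorem \ref{t:cat} applies. So assume that $u_n^2=O(L_n)$. Then \eqref{e:many} and \eqref{e:close} hold. Also $g_n\ge\delta_n^C$, so negligible events have probability $o(g_n)$.

Fix $R$ so large that $P(\|G_n\|>(R-2)u_n)=o(g_n)$. By Proposition \ref{p:gauss}(i),
\begin{equation}\label{e:far}
P(\|\bU_n(0)\|>(R-1)u_n)=o(g_n).
\end{equation}
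Let $F_n=E_0\cap\{\cI=\emptyset\}$. For large $n$ this event is disjoint from $\cB_n(\eps)$. By \eqref{e:far} and Proposition \ref{p:gauss}(ii) with $\Lambda=\emptyset$,
\[
P(F_n)=P(\cI=\emptyset)\,P(\bU_n(0)\in u_n\Gamma)\sim g_n .
\]

It remains to consider $(E_0\cap\{1\le|\cI|\le K_0\})\setminus\cB_n(\eps)$. If $\eps$ is small, the part of this event on which $\|\bS_n(0)\|>R$ has probability $o(g_n)$, by \eqref{e:close} and \eqref{e:far}. For the other part, condition on $\cI$ and $(Z_i^*)$, which determine whether $\cB_n(\eps)$ occurs. Then $u_n\bS_n(0)=\sum_{i\notin\cI}\xi_i+z_0$, with a constant vector $z_0$ of norm at most $C\eps u_n$. For $\|z\|\le Ru_n$ we have $\varphi_n(z-z_0)\le e^{C\eps Ru_n^2}\varphi_n(z)$. By Proposition \ref{p:gauss}(ii) and \eqref{e:count}, this part has probability at most
\[
C\delta_n^{1/2}e^{C\eps Ru_n^2}g_n .
\]
Since $u_n^2=O(L_n)$, this is $o(g_n)$ for small $\eps$. Together with Proposition \ref{p:jump}, we have shown that
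\begin{equation}\label{e:Fn}
P(F_n)\sim g_n,\qquad P\bigl((E_0\setminus\cC_n)\,\triangle\,F_n\bigr)=o(g_n+p_n),
\end{equation}
and \eqref{e:nagaev} follows.
\end{proof}

\section{Cluster size}\label{s:cluster}

In this section we finish the proof of Theorem \ref{t:mix} and prove Corollary \ref{c:cluster} and Theorem \ref{t:consp}. We begin with the Gaussian process. Let $R_n(t)=E[\bG_n(t)G_n^\top]$.

\begin{lemma}\label{l:cov}
Let $\alpha\ge2$ and let $\Sigma$ be invertible.

{\rm(a)} If $t_n\to t$ with $0<|t|<1$, the covariance matrix of $(G_n,\bG_n(t_n))$ has an invertible limit.

{\rm(b)} We have $\|R_n(t)-\Sigma_n\|\le C|t|$ for $|t|\le1$, and $(R_n(t_n)-\Sigma_n)/t_n\to\Omega$ whenever $0\ne t_n\to0$.

{\rm(c)} If $m=m(n)\to\infty$ and $m/n\to0$, then the processes
\[
\Delta_n(s)=\Bigl(\frac{nh_n^2}{mh_m^2}\Bigr)^{1/2}\bigl(\bG_n(ms/n)-G_n\bigr)
\]
are tight in $C(\R,\R^d)$, and $\Cov(\Delta_n(s)-\Delta_n(s'))\to2|s-s'|^{2\kappa}\Sigma$ locally uniformly.
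\end{lemma}

\begin{proof}
Put $\tilde Q_n=Q_n/V(c_n)\to Q$, so that $R_n(t)=n^{-1}\sum_i\phi_i(t)\tilde Q_n\phi_i(0)^\top$.

(a) By Lemma \ref{l:kernel}, $R_n(t_n)\to\int B_{y-t}QB_y^\top dy$. A null vector $(\theta,\theta')$ of the limit satisfies $Q^{1/2}(B_y^\top\theta+B_{y-t}^\top\theta')=0$ for all $y$. The functions $B_{y-t}$ and $b(1-y)$ are differentiable at $y=0$, and hence so is $Q^{1/2}b(-y)^\top\theta$. This forces $Q^{1/2}B_\pm^\top\theta=0$. So $\theta=0$, and then $\theta'=0$.

(b) The derivative $b_n'$ in Lemma \ref{l:kernel} is constant on the intervals $(j/n,(j+1)/n)$. For $t$ in such an interval,
\[
R_n'(t)=\int_\R\bigl[b_n'(1+s)-b_n'(s)\bigr]\tilde Q_n\bigl(B^{(n)}_{(j-\lfloor ns\rfloor)/n}\bigr)^\top ds .
\]
For $|t|\le1$ the integrand is dominated by a fixed integrable function, by \eqref{e:bprime} and \eqref{e:kbounds}. Hence $R_n'$ is bounded, and it tends to $-\int B_y'QB_y^\top dy$ as $n\to\infty$ and $t\to0$. Write $B_y=\psi_+(y)B_++\psi_-(y)B_-$ with the scalar functions $\psi_\pm$ from the definition of $B_y$. Then $\int\psi_\pm'\psi_\pm=0$. The supports of $\psi_+$ and $\psi_-$ overlap only on $[0,1]$, where the functions equal $(1-y)^{1+\beta}$ and $y^{1+\beta}$. So the limit is $\Omega$.

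(c) Let $\tilde S_j^k$ denote the partial sums of the Gaussian moving average. For $j\ge1$ we have $\tilde S_j^n-\tilde S_0^n=\tilde S_n^j-\tilde S_0^j$. By Lemma \ref{l:kernel}, $\Cov(\tilde S_0^j)/(jh_j^2V(c_n))$ is bounded, and it tends to $\Sigma$ as $j,n\to\infty$. With the same normalization, the cross-covariance of $\tilde S_n^j$ and $\tilde S_0^j$ is at most
\[
Cj^{-1}\sum_iw(i/j)\,w((i-n)/j).
\]
This tends to zero as $n/j\to\infty$: split the sum at $i=n/2$ and use the Cauchy--Schwarz inequality.

The sequence $jh_j^2$ is regularly varying with exponent $2\kappa$, so stationarity gives the limit of the covariances. It also gives $E\|\Delta_n(s)-\Delta_n(s')\|^2\le C|s-s'|$ on compact sets, first at grid points and then by interpolation. This implies tightness of the Gaussian processes, and uniformity of the convergence.
\end{proof}

If $\liminf g_n/p_n>0$, then $u_n^2=O(L_n)$ by \eqref{e:logs}. In that case \eqref{e:Fn} shows that the conditional laws given $E_0\setminus\cC_n$ and given $F_n$ are at vanishing distance in total variation.

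\begin{proof}[End of the proof of Theorem \ref{t:mix}]
On $F_n$ we have $\sup_iw_i\|Z_i\|/x_n\le r_n/x_n\to0$. So both point processes converge to the zero measure.

Fix $0<|t|<1$ and put $j=\lfloor nt\rfloor$. The set $\Gamma_0=\Gamma\cap\{|z|_\Sigma<q\}$ is Lebesgue null. By stationarity, Proposition \ref{p:gauss}(ii) and \eqref{e:many},
\[
P(S_j^n\in\lambda_n\Gamma_0)=P(S_0^n\in\lambda_n\Gamma_0)\le P(|\cI|>K_0)=o(g_n).
\]
Proposition \ref{p:gauss}(i) therefore gives
\[
P(F_n\cap E_j)\le P\bigl(|G_n|_\Sigma\ge qu_n-1,\ |\bG_n(j/n)|_\Sigma\ge qu_n-1\bigr)+o(g_n).
\]
The limiting covariance of $(\Sigma^{-1/2}G_n,\Sigma^{-1/2}\bG_n(j/n))$ has identity diagonal blocks, so its spectrum is symmetric about $1$. By Lemma \ref{l:cov}(a), its largest eigenvalue $\varrho$ is less than $2$. The last probability is thus at most $\exp(-(1+o(1))q^2u_n^2/\varrho)$, which is $o(g_n)$ by \eqref{e:logs}. Hence $P(E_j\mid F_n)\to0$. Since $t$ can be arbitrarily close to $0$ and of either sign, $J_n^\pm/n\to0$.

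If $g_n=o(p_n)$, then $P(\cC_n\mid E_0)\to1$ by \eqref{e:nagaev}, and \eqref{e:catlim} holds given $E_0$. Otherwise, along a subsequence, the limit of $N_n^2$ given $E_0$ is the zero measure with positive probability, so \eqref{e:catlim} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cluster}]
The event in question says that $\bS_n(j/n)\in\Psi$ for all integers $j\in[-n\theta_2,n\theta_1]$. Given $E_0\cap\cC_n$, we may assume by Skorokhod's representation that $\bS_n\to Y$ locally uniformly. The event then eventually occurs if $Y([-\theta_2,\theta_1])\subset\Psi^\circ$, and eventually fails if $Y([-\theta_2,\theta_1])\not\subset\bar\Psi$. This proves the first claim. The second follows from Theorem \ref{t:mix}, applied along subsequences on which $g_n/p_n$ converges in $[0,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:consp}]
Let $F_n'=\{f(G_n)>u_n\}$ in case (i), and $F_n'=\{DG_n>u_n\one\}$ in case (ii). Then $P(F_n')\sim g_n$, because $P(|G_n|_\Sigma\ge q'u_n)=o(g_n)$. The event $F_n'$ is independent of $\cI$. So, given $F_n'$, with probability tending to one,
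\begin{equation}\label{e:transfer}
\cI=\emptyset,\qquad\|u_n\bS_n-\bG_n\|_1\le\delta_n^c=o(1/u_n).
\end{equation}
We shall see that, given $F_n'$, the overshoot of $G_n$ is of exact order $1/u_n$. It then follows from \eqref{e:transfer} that $P(F_n\mid F_n')\to1$. As both events have probability asymptotic to $g_n$, it suffices to prove the theorem conditionally on $F_n'$.

\smallskip
(i) We show that, given $F_n'$,
\begin{equation}\label{e:zeta}
\zeta_n(s):=q^2u_n\bigl(f(\bG_n(m_ns/n))-u_n\bigr)\Rightarrow\zeta(s)\quad\text{in }C(\R).
\end{equation}
Write $\Sigma_n^{-1/2}G_n=\rho\omega$, where $\rho>0$ and the uniformly distributed unit vector $\omega$ are independent. Let $f_n(z)=f(\Sigma_n^{1/2}z)$, and let $f_n^*$ be its maximum on the unit sphere. The assumption on $\Gamma$ gives $\max_{|z|_\Sigma=1}f(z)=1/q$, so $f_n^*\to1/q$. We have $F_n'=\{\rho f_n(\omega)>u_n\}$ and $P(\rho>r)\sim c\,r^{d-2}e^{-r^2/2}$ as $r\to\infty$.

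On a cap of radius $1/u_n$ about a maximum point, $f_n\ge f_n^*-Cu_n^{-2}$. Hence $P(F_n')\ge cu_n^{1-d}P(\rho>u_n/f_n^*)$. So for large $K$, with conditional probability tending to one,
\[
u_n/f_n(\omega)<\rho\le u_n/f_n^*+K(\log u_n)/u_n .
\]
In particular $f_n^*-f_n(\omega)\le Cu_n^{-2}\log u_n$. The second derivatives of $f_n$ are bounded on the sphere, so the squared norm of its spherical gradient at $\omega$ is at most $C(f_n^*-f_n(\omega))$. By homogeneity this means that
\begin{equation}\label{e:grad}
\|\nabla f_n(\omega)-f_n(\omega)\omega\|\le Cu_n^{-1}\sqrt{\log u_n}.
\end{equation}
Given $\omega$, the variable $\rho$ is conditioned to exceed $r=u_n/f_n(\omega)$. Hence
\[
\zeta_n(0)=q^2f_n(\omega)^2\,r(\rho-r)\Rightarrow\cE .
\]

Next, decompose the increments as
\[
\hat\Delta(s):=\Sigma_n^{-1/2}\bigl(\bG_n(m_ns/n)-G_n\bigr)=\rho P_n(s)\omega+\tilde\Delta(s),
\]
where $P_n(s)=\Sigma_n^{-1/2}(R_n(m_ns/n)-\Sigma_n)\Sigma_n^{-1/2}$. The process $\tilde\Delta$ is independent of $G_n$. All estimates below are uniform for $s$ in a compact set.

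We have $m_n\to\infty$ and $m_nh_{m_n}^2\sim nh_n^2/(qu_n)^2$. Since $\kappa<1$, Potter's bounds give $m_n/n=O(u_n^{-1-c})$. So $\|P_n(s)\|=O(u_n^{-1-c})$ by Lemma \ref{l:cov}(b). Without conditioning, $u_n(\hat\Delta-\tilde\Delta)\to0$ in probability. By Lemma \ref{l:cov}(c), $qu_n\tilde\Delta$ is therefore tight, and $\langle\omega_n,qu_n\tilde\Delta\rangle\Rightarrow\sqrt2W_\kappa$ for every deterministic sequence of unit vectors $\omega_n$. At grid points, stationarity gives $\omega_n^\top P_n(s)\omega_n=-\frac12\Var\langle\omega_n,\hat\Delta(s)\rangle$, and $P_n$ is linear between them. Thus
\[
(qu_n)^2\omega_n^\top P_n(s)\omega_n\to-|s|^{2\kappa}.
\]

Given $F_n'$, we have $\rho\sim qu_n$, and so $\|\hat\Delta(s)\|=O_P(u_n^{-c})$ for some $c>0$. The Hessian of $f_n$ near $\rho\omega$ is $O(1/u_n)$. Taylor's formula and \eqref{e:grad} give
\begin{align*}
\zeta_n(s)-\zeta_n(0)&=q^2u_nf_n(\omega)\langle\omega,\hat\Delta(s)\rangle+o_P(1)\\
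&=\langle\omega,qu_n\tilde\Delta(s)\rangle-|s|^{2\kappa}+o_P(1).
\end{align*}
Since $\tilde\Delta$ is independent of $(\rho,\omega)$, this proves \eqref{e:zeta}.

The function $f$ is Lipschitz, so by \eqref{e:transfer} the process $q^2u_n^2(f(\bS_n(m_ns/n))-1)$ has the same limit. For bounded $s$ the point $\bS_n(m_ns/n)$ stays in $\{|z|_\Sigma<q'\}$ with probability tending to one. At grid points, then, the corresponding event $E_j$ occurs when this process is positive and fails when it is negative.

The times $\tau_\pm$ are finite because $W_\kappa(s)=o(|s|^{2\kappa})$ almost surely. Given $W_\kappa$, they are monotone functions of $\cE$, so $\cE$ is almost surely a continuity point of both. Hence $\zeta$ takes negative values arbitrarily close to $\tau_\pm$ on the far side from the origin. The convergence of the exit times follows.

\smallskip
(ii) Given $F_n'$, the vector $u_n(DG_n-u_n\one)$ has a density on $(0,\infty)^k$ proportional to
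\[
\exp\Bigl(-y^\top(D\Sigma_nD^\top)^{-1}\one-\frac{y^\top(D\Sigma_nD^\top)^{-1}y}{2u_n^2}\Bigr).
\]
It therefore converges to $(\cE_j/\ell_j)_{j\le k}$, where the $\cE_j$ are independent standard exponential variables. Regressing $G_n$ on $DG_n$ shows that $\Sigma_n^{-1}G_n/u_n\to D^\top\ell$ in conditional probability. Write
\[
\bG_n(s/u_n^2)-G_n=\bigl(R_n(s/u_n^2)-\Sigma_n\bigr)\Sigma_n^{-1}G_n+\tilde\Delta(s),
\]
with $\tilde\Delta$ independent of $G_n$. Apply Lemma \ref{l:cov}(c) with $m=\lceil n/u_n^2\rceil$. Since $h_m/h_n\to0$, it shows, together with part (b), that $u_n\tilde\Delta\to0$ locally uniformly in probability. By Lemma \ref{l:cov}(b) and \eqref{e:transfer},
\[
u_n^2\bigl(D\bS_n(s/u_n^2)-\one\bigr)\Rightarrow(\cE_j/\ell_j+sv_j)_{j\le k}.
\]
The limit leaves the positive orthant at the times
\[
\min_{j:\,v_j<0}\frac{\cE_j}{\ell_j|v_j|}\qquad\text{and}\qquad-\min_{j:\,v_j>0}\frac{\cE_j}{\ell_jv_j}.
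\]
The two minima are independent and exponential. Antisymmetry of $\Omega$ gives $\ell^\top v=0$, so both rates equal $\frac12\sum_j\ell_j|v_j|$.
\end{proof}

\section{Some estimates for the coefficients and for weighted sums}\label{s:est}

Here we prove the elementary facts used above. Let $\gamma=1+\beta-\eta>0$ and
\[
b_n(s)=h_n^{-1}\int_0^{ns}A_{\lfloor x\rfloor}\,dx,\qquad B_y^{(n)}=b_n(1-y)-b_n(-y).
\]

\begin{lemma}\label{l:kernel}
We have $b_n'(s)\to b'(s)$ for $s\ne0$, with $b_n'$ the right derivative, and
\begin{equation}\label{e:bprime}
\|b_n'(s)\|\le C\max(|s|^{\beta-\eta},|s|^{\beta+\eta}).
\end{equation}
Moreover, $B_y^{(n)}\to B_y$ locally uniformly, \eqref{e:repr} holds, and for $|s|,|t|\le T$ and $y\in\R$,
\begin{equation}\label{e:kbounds}
\|B^{(n)}_{y-t}\|\le Cw(y),\qquad\|B^{(n)}_{y-t}-B^{(n)}_{y-s}\|\le Cw(y)|t-s|^\gamma .
\end{equation}
If $t_n\to t$ and $\tilde Q_n\to Q$, then $n^{-1}\sum_i\phi_i(t_n)\tilde Q_n\phi_i(0)^\top\to\int B_{y-t}QB_y^\top dy$.
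\end{lemma}

\begin{proof}
We have $b_n'(s)=nA_{\lfloor ns\rfloor}/h_n$ and $h_n\sim na_n/(1+\beta)$. So the first two claims follow from \eqref{e:coeff} and Potter's bounds. Integration gives the locally uniform convergence and \eqref{e:kbounds}. The function $B^{(n)}$ equals $H_i^{(n)}/h_n$ at $i/n$ and is linear between these points, which gives \eqref{e:repr}. The last claim follows by dominated convergence, since $w^2$ is integrable.
\end{proof}

\begin{lemma}\label{l:sums}
Fix $\alpha'$ with $1/|\beta+\eta|<\alpha'<\alpha\wedge2$. Then $\sum_iw_i^{\alpha'}\le Cn$, and for $r\ge1$ and $M\ge0$,
\begin{gather}
\sum_{|i|\ge Mn}\bF(r/w_i)\le C(1+M)^{1+\alpha'(\beta+\eta)}\,n\bF(r),\label{e:s1}\\
\sum_iw_i\bigl\|E[Z;w_i\|Z\|\le r]\bigr\|\le Cr\,n\bF(r),\qquad\sum_iw_i^2V(r/w_i)\le CnV(r).\label{e:s2}
\end{gather}
If $\alpha\ge2$, then $\cQ(x)/V(x)$ converges as $x\to\infty$.
\end{lemma}

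\begin{proof}
Comparison with an integral gives $\sum_{|i|\ge Mn}w_i^{\alpha'}\le C(1+M)^{1+\alpha'(\beta+\eta)}n$. The function $V(x)=\int_0^x2t\bF(t)\,dt$ is regularly varying with exponent $(2-\alpha)_+$. So Potter's bounds give
\[
\bF(r/w_i)\le Cw_i^{\alpha'}\bF(r),\qquad w_i^2V(r/w_i)\le Cw_i^{\alpha'}V(r).
\]
Since $EZ=0$, Karamata's theorem gives $\|E[Z;\|Z\|\le x]\|\le Cx\bF(x)$ for $x\ge1$. Summing proves \eqref{e:s1} and \eqref{e:s2}.

The last claim is clear if $E\|Z\|^2<\infty$. Otherwise put $\Theta(t)=E[ZZ^\top/\|Z\|^2;\|Z\|>t]$. Then $\Theta(t)/\bF(t)$ converges by regular variation, and
\[
\cQ(x)=\int_0^x2t\,\Theta(t)\,dt-x^2\Theta(x).
\]
As $V(x)\to\infty$ and $x^2\bF(x)=o(V(x))$, the ratio $\cQ(x)/V(x)$ has the same limit.
\end{proof}

\begin{lemma}\label{l:moment}
Let $Y_i$ be independent centered vectors with $v=\sum_iw_i^2E\|Y_i\|^2<\infty$. Suppose either that $w_i\|Y_i\|\le r$ for all $i$, or that the $Y_i$ are Gaussian, in which case put $r=0$. Let $\Xi$ be the sum of the supremum norm and the $\gamma/2$-H\"older seminorm of $\sum_i\phi_iY_i$ on $[-T,T]$. Then, for every $k>2/\gamma$,
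\[
E\,\Xi^k\le C_k\bigl(v^{k/2}+r^{k-2}v\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{e:kbounds} and Rosenthal's inequality, or by the equivalence of Gaussian moments,
\[
E\Bigl\|\sum_i(\phi_i(t)-\phi_i(s))Y_i\Bigr\|^k\le C_k|t-s|^{k\gamma}\bigl(v^{k/2}+r^{k-2}v\bigr).
\]
The same bound without the factor $|t-s|^{k\gamma}$ holds for $\sum_i\phi_i(0)Y_i$. Since $\gamma/2<\gamma-1/k$, the moment form of Kolmogorov's continuity theorem gives the claim.
\end{proof}

\end{document}
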